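\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hb}{\overline{\hom}_q}
\newcommand{\Mb}{\overline{M}_q}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Tropical friezes and the stability space of type $A_2$]{Tropical friezes and the $q$-deformed compactification of the stability space of type $A_2$}
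\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Bapat, Becker, and Licata showed that $q$-masses embed the stability space of the 2-Calabi--Yau category of type $A_2$ in a projective space as an open disk. The boundary is a circle, in which intervals indexed by spherical objects are dense. We give a short proof of their theorem, for all $q>0$ at once and without Harder--Narasimhan automata.

Serre duality forces every mass function to satisfy a tropical exchange relation, and the compactification is the projectivised set of all solutions of that relation. The same argument shows that the compactification is a closed disk, as those authors conjectured.

\section{Introduction}

\subsection{The compactification by $q$-masses}
Fix $q\in(0,\infty)$. Let $\cC_2$ be the 2-Calabi--Yau category of the $A_2$ quiver, and let $\bS$ be the set of isomorphism classes of its spherical objects. Give $\RR^{\bS}$ the product topology. Recording the $q$-masses of all spherical objects (see Appendix~\ref{app}) defines a map
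\[m_q\colon \Stab(\cC_2)/\CC\to\PP(\RR^{\bS}).\]
Write $M_q$ for its image, $\Mb$ for the closure, and $\partial\Mb=\Mb\setminus M_q$. Each $X\in\bS$ determines two non-negative functionals $\occ_q(X,\cdot)$ and $\hb(X,\cdot)$ on $\bS$, recalled in Section~\ref{sec:functionals}. Their convex combinations form a segment $I_{q,X}\subset\PP(\RR^\bS)$.

\begin{theorem}\label{main}
The following hold for every $q\in(0,\infty)$.
\begin{enumerate}
\item The map $m_q$ is a homeomorphism onto $M_q$, and $M_q$ is an open disk.
\item The space $\Mb$ is a closed disk with boundary $\partial\Mb\cong\RR\cup\{\infty\}$.
\item The segments $I_{q,X}$ lie in $\partial\Mb$, and their union is dense there.
\end{enumerate}
\end{theorem}

This is the main theorem of Bapat, Becker, and Licata \cite[Theorem 1.1]{BBL}, together with the closed disk statement, which they conjecture immediately after it. The case $q=1$, including the closed disk, is due to Bapat, Deopurkar, and Licata \cite{BDL20}. We know of no earlier proof of the conjecture for $q\neq1$.

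\subsection{Relationship to the $q$-rational numbers}
Spherical objects up to shift correspond, equivariantly for the braid group $B_3$, to numbers $r\in\QQ\cup\{\infty\}$. This is a theorem of Rouquier and Zimmermann \cite{RZ}, which we recover along the way. Each $r$ has a right $q$-deformation $[r]^\sharp_q$, due to Morier-Genoud and Ovsienko \cite{MO}, and a left $q$-deformation $[r]^\flat_q$, introduced in \cite{BBL}. Our coordinate on $\partial\Mb$ takes these two values at the ends of $I_{q,X}$. A few more lines then give \cite[Theorems 1.2 and 1.3]{BBL}.

\begin{theorem}\label{rz}
Let $X\in\bS$ correspond to $r$. Put $\epsilon=0$ if $r$ is positive and $\epsilon=1$ if $r$ is negative. Here $\infty$ counts as positive and $0$ as negative if $q\le1$, and the other way round if $q>1$. Then
\[(-q)^{-\epsilon}\frac{\occ_q(P_2,X)}{\occ_q(P_1,X)}=[r]^\sharp_q,
\qquad
q^{-1}(-q)^{\epsilon}\frac{\hb(X,P_2)}{\hb(X,P_1)}=[r]^\flat_q.\]
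In particular, both expressions are $B_3$-equivariant in $X$.
\end{theorem}

\subsection{An exchange relation in place of automata}
The proof in \cite{BBL} follows Harder--Narasimhan multiplicities through an automaton, using a normal form for braids. It then classifies limits of mass functions by comparison with the case $q=1$ from \cite{BDL20}. Fan and Qiu \cite{FQ} later recovered the homological description of the $q$-rationals from intersections of graded arcs.

We use instead one relation. If $\Hom(X,Y[1])$ is one-dimensional, and $E$ and $F$ are the non-split extensions of $X$ and $Y$ in the two orders, then every $q$-mass $f$ satisfies
\[\max\{f(E),f(F)\}=f(X)+f(Y).\]
Any solution of this relation draws arrows across the edges of the Farey tessellation. The solutions whose arrows have a sink are the masses of stability conditions, and the others form a circle. Two linear coordinates embed all normalised solutions in the plane, where the Jordan--Schoenflies theorem applies.

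Several ingredients have a history. Solutions of this relation on categories with a cluster-tilting object are Guo's \emph{tropical friezes} \cite{Guo}, and our use of duality is a form of the dichotomy behind Palu's multiplication formula \cite{Pal}. Orienting the tree dual to the Farey tessellation is a device of Conway \cite{Con} and Bowditch \cite{Bow}. Our defects are, up to scalars, the Gromov coordinates of \cite{BDL20,BBL}, where degenerate triangle inequalities also play a role. The contribution here is to prove the relation directly for masses and to derive the whole compactification from it.

No result of \cite{BBL} or \cite{BDL20} is used. Beyond classical facts about $B_3$ and plane topology, we rely only on the background in Section~\ref{sec:category} and Appendix~\ref{app}, which \cite{BBL} also takes from the literature.

\section{$q$-deformed rational numbers}\label{sec:rationals}
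This section fixes notation for the action of $B_3$ on a circle, and proves the one estimate that we need.

\subsection{The deformed action}
Let $\Delta=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\in B_3$. The formulas
\[\sigma_{1,q}(t)=\frac{t-1}{q},\qquad \sigma_{2,q}(t)=\frac{qt}{qt+1}\]
define an action $\beta\mapsto\beta_q$ of $B_3$ on $\RR\cup\{\infty\}$, with $\Delta_q(t)=-1/(qt)$. We write $\bar\beta$ for $\beta_q$ at $q=1$. The map $\beta\mapsto\bar\beta$ identifies $B_3/\langle\Delta^2\rangle$ with $\PSL_2(\ZZ)$, so $\bar\beta(\infty)=\infty$ exactly when $\beta\in\langle\sigma_1,\Delta^2\rangle$.

Let $G_\infty$ be $[\frac1{1-q},+\infty]$, $\{\infty\}$, or $[-\infty,\frac1{1-q}]$, according as $q<1$, $q=1$, or $q>1$. The map $\sigma_{1,q}$ preserves this arc and fixes its ends. For $r=\bar\beta(\infty)$ we may therefore define
\[G_r=\beta_q(G_\infty),\qquad [r]^\sharp_q=\beta_q(\infty),\qquad [r]^\flat_q=\beta_q\Big(\frac1{1-q}\Big).\]

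\subsection{Density of the arcs}
The next fact is known; see \cite[Section 2]{BBL}, and \cite{JPT} for its hyperbolic geometry.

\begin{lemma}\label{dense}
The union of the arcs $G_r$ is dense in $\RR\cup\{\infty\}$.
\end{lemma}
\begin{proof}
The union is invariant under $\Delta_q$, so it suffices to approximate a point $t$ of $R=[0,+\infty]$. Put $A=\sigma_{1,q}^{-1}$ and $B=\sigma_{2,q}$. Since $A(R)=[1,+\infty]$ and $B(R)=[0,1]$, there is an infinite word in $A,B$ such that $t\in W(R)$ for each of its prefixes $W$. We have
\[\bigcap_n A^n(R)\subset G_\infty,\qquad \bigcap_n B^n(R)=[0,\max\{0,1-q^{-1}\}]\subset G_0.\]
So if the word is eventually constant, then $t$ lies in some $G_r$.

Otherwise $AB$ occurs infinitely often. In the coordinate $\log s$ on $(0,\infty)$, the derivatives of $A$ and $B$ at $s$ are $qs/(qs+1)$ and $1/(qs+1)$. Both are less than $1$, and the first is at most $\kappa=q/(q+1)$ on $B(R)$. Also $AB(R)=[1,1+q]$. If $W$ ends with the $N$th occurrence of $AB$, then $W(R)$ has logarithmic length at most $\kappa^{N-1}\log(1+q)$. It contains both $t$ and the point $W(\infty)$, which lies in some $G_r$.
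\end{proof}

\section{Tropical friezes on the category of type $A_2$}
In this section we show that masses, and the two functionals attached to a spherical object, satisfy the exchange relation.

\subsection{The category and the Farey tessellation}\label{sec:category}
We use the following standard facts about $\cC_2$; see \cite{ST,BDL23}. It is a triangulated category of finite type over a field, with natural dualities $\Hom(X,Y)\cong\Hom(Y,X[2])^*$. An object is spherical if its graded endomorphism algebra is two-dimensional, in degrees $0$ and $2$. There are spherical objects $P_1,P_2$ with $\Hom^\bullet(P_1,P_2)$ one-dimensional and in degree $1$. They are the simple objects of a finite-length heart $\heartsuit$ of a bounded $t$-structure. Their spherical twists $\sigma_1,\sigma_2$ define an action of $B_3$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{BDL23}}]\label{input}
Every spherical object is in the $B_3$-orbit of $P_1$ or $P_2$. Up to the actions of $B_3$ and $\CC$, every stability condition on $\cC_2$ has heart $\heartsuit$.
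\end{theorem}

When $\Hom(Y,X[1])$ is one-dimensional, let $X*Y$ be the middle term of the non-split triangle $X\to X*Y\to Y\to X[1]$. Put $P_{21}=P_1*P_2$ and $P_{12}=P_2*P_1$. The definition of the twists gives
\begin{equation}\label{twists}
\sigma_iP_i=P_i[-1],\qquad \sigma_2P_1=\sigma_1^{-1}P_2=P_{21},\qquad \sigma_1P_2=\sigma_2^{-1}P_1=P_{12}.
\end{equation}
In particular $P_2=\sigma_1\sigma_2P_1$, and the functor $\Delta[1]$ exchanges $P_1$ and $P_2$.

The Farey tessellation has vertex set $\QQ\cup\{\infty\}$, and its triangles are the $\PSL_2(\ZZ)$-translates of $(\infty,1,0)$. Its dual graph is a tree, and $\PSL_2(\ZZ)$ acts simply transitively on its oriented edges. Label the vertex $r=\bar\beta(\infty)$ by $X_r=\beta P_1$. By \eqref{twists} the label is well defined up to shift, and we fix a representative. By Theorem~\ref{input}, every spherical object is a shift of a label. We will see in Proposition~\ref{occ} that no label is repeated.

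A \emph{pair} will mean $(X,Y)=(\beta P_1[n],\beta P_2[n])$ for some $\beta\in B_3$ and $n\in\ZZ$. It labels the edge $\bar\beta(\infty,0)$, and $(Y,X)$ is also a pair. The third vertices $\bar\beta(1)$ and $\bar\beta(-1)$ of the two triangles on this edge are labelled by $X*Y$ and $Y*X$. With $E=X*Y$, equation \eqref{twists} shows that the sides of the first triangle are the pairs
\begin{equation}\label{sides}
(X,Y),\quad (E,X[1]),\quad (Y[-1],E),\qquad\text{with } E*X[1]=Y,\quad Y[-1]*E=X.
\end{equation}
We call the edge $(\infty,0)$, labelled by $(P_1,P_2)$, the \emph{base edge}.

\subsection{The exchange relation for masses}
\begin{definition}
A \emph{frieze} is a function $f\colon\bS\to\RR_{\geq0}$ such that $f(X[1])=qf(X)$ for all $X$, and such that every pair $(X,Y)$ satisfies
\begin{equation}\label{exchange}
\max\{f(X*Y),f(Y*X)\}=f(X)+f(Y).
\end{equation}
\end{definition}
The set of friezes is closed in $\RR^\bS$, and $B_3$ acts on it by $(\beta f)(Y)=f(\beta^{-1}Y)$.

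\begin{prop}\label{mass}
The $q$-mass $m_{q,\tau}$ of any stability condition $\tau$ is a frieze.
\end{prop}

The proof rests on the following consequence of duality.

\begin{lemma}\label{factor}
Let $(X,Y)$ be a pair, with non-zero maps $u\colon X\to Y[1]$ and $v\colon Y\to X[1]$. If $a\colon X'\to X$ and $b\colon Y\to Y'$ satisfy $b[1]\,u\,a\neq0$, then $v=a[1]\,w\,b$ for some $w\colon Y'\to X'[1]$.
\end{lemma}
\begin{proof}
The map $\Hom(X,Y[1])\to\Hom(X',Y'[1])$ is injective, because its source is spanned by $u$. Hence its dual $\Hom(Y',X'[1])\to\Hom(Y,X[1])$ is surjective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mass}]
Write $\tau=(\cP,Z)$. Let $H_\theta$ be the cohomological functor to the heart $\cP((\theta,\theta+1])$. On this heart, $\ell_\theta=\operatorname{Im}(e^{-i\pi\theta}Z)$ is additive and non-negative. For every object $V$ we have the weighted Cauchy--Crofton formula
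\begin{equation}\label{crofton}
\int_\RR q^\theta\,\ell_\theta(H_\theta V)\,d\theta=c\,m_{q,\tau}(V),\qquad c=\int_0^1q^{-s}\sin(\pi s)\,ds>0.
\end{equation}
Indeed, a Harder--Narasimhan factor $A$ of phase $\phi$ contributes
\[|Z(A)|\int_{\phi-1}^{\phi}q^\theta\sin(\pi(\phi-\theta))\,d\theta=c\,q^\phi|Z(A)|.\]
Take $X,Y,u,v$ as in Lemma~\ref{factor}. The exact sequences $H_\theta X\to H_\theta(X*Y)\to H_\theta Y$ and \eqref{crofton} give
\[m_{q,\tau}(X*Y)\leq m_{q,\tau}(X)+m_{q,\tau}(Y).\]
If $H_\theta(v)=0$ for all $\theta$, then these sequences are short exact and equality holds. The same applies to $Y*X$ and $u$. It remains to show that one of $u,v$ is killed by every $H_\theta$.

Suppose that $H_\theta(u)\neq0$ for some $\theta$. Then the composite
\[X_{>\theta}\to X\xrightarrow{u}Y[1]\to (Y_{\leq\theta})[1]\]
is non-zero, since $H_\theta$ turns the two outer maps into isomorphisms. By Lemma~\ref{factor}, $v$ factors through a map $Y_{\leq\theta}\to(X_{>\theta})[1]$. Its source has phases at most $\theta$, and its target has phases greater than $\theta+1$. Every $H_\eta$ kills one of these two objects, and hence kills $v$.
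\end{proof}

The inequality in this proof is Ikeda's triangle inequality \cite{Ike}, whose proof was completed in \cite{HR}.

\subsection{Arrows and sinks}
Let $f$ be a frieze and $(X,Y)$ a pair. We always write $x=f(X)$ and $y=f(Y)$. With $s=f(X*Y)$, the \emph{defects} of the three sides \eqref{sides} in their triangle are
\[\delta_1=x+y-s,\qquad \delta_2=s+qx-y,\qquad \delta_3=q^{-1}y+s-x.\]
Shifting the pair only multiplies them by a power of $q$. The relation \eqref{exchange} says precisely that all defects are non-negative, and that each edge has defect zero in at least one of its two triangles. Note that
\begin{equation}\label{sums}
\delta_1+\delta_2=(1+q)x,\qquad \delta_1+\delta_3=(1+q^{-1})y,
\end{equation}
and that non-negativity of the three defects amounts to
\begin{equation}\label{bounds}
d(x,y)\leq s\leq x+y,\qquad\text{where } d(x,y)=\max\{y-qx,\;x-q^{-1}y\}.
\end{equation}
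For $x,y\ge0$ we have $0\le d(x,y)\le x+y$, and $d(x,y)=x+y$ exactly when $xy=0$.

Draw an \emph{arrow} across an edge into a triangle whenever the edge has positive defect in that triangle. Each edge carries at most one arrow. Call an edge \emph{positive} if $f>0$ at both of its ends.

An edge $e$ cuts the tessellation into two half-planes. We call $f$ \emph{additive} on one of them, $H$, if in every triangle of $H$ the side facing $e$ has defect zero. The values of $f$ on $H$ then arise from those on $e$ by repeated use of $f(X*Y)=f(X)+f(Y)$. Every frieze $g$ satisfies the corresponding inequality, so
\begin{equation}\label{compare}
\text{if $f$ is additive on $H$ and $g\leq f$ on $e$, then $g\leq f$ on $H$.}
\end{equation}

\begin{lemma}[Propagation]\label{arrows}
An edge that carries an arrow is positive. If $e$ is positive and no arrow crosses $e$ into the half-plane $H$, then every other edge of $H$ carries an arrow pointing towards $e$, and $f$ is additive on $H$.
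\end{lemma}
\begin{proof}
The first claim follows from \eqref{sums}. For the second, the triangle of $H$ on $e$ has $\delta_1=0$, so $\delta_2,\delta_3>0$ by \eqref{sums}. Arrows thus enter this triangle across its other two sides. These sides again satisfy the hypothesis, and we continue by induction.
\end{proof}

\begin{definition}
A \emph{sink} of a frieze is either a triangle entered by three arrows, or a positive edge with no arrow.
\end{definition}

\begin{cor}\label{sink}
A frieze has at most one sink. Two friezes with the same sink, and the same values at its vertices, are equal.
\end{cor}
\begin{proof}
Apply Lemma~\ref{arrows} to the two or three half-planes around a sink. The frieze is additive on them, and all their other edges carry arrows.
\end{proof}

\subsection{The functionals of a spherical object}\label{sec:functionals}
We recall the definitions from \cite{BBL}. Let $\mathcal H^n$ denote cohomology with respect to $\heartsuit$, and let brackets denote Jordan--H\"older multiplicities. Set
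\[\occ_q(P_1,Y)=\sum_nq^{-n}[\mathcal H^n(Y):P_2],\qquad \occ_q(P_2,Y)=\sum_nq^{-n}[\mathcal H^n(Y):P_1].\]
For general $X=\beta P_1$, set $\occ_q(X,Y)=\occ_q(P_1,\beta^{-1}Y)$. By Proposition~\ref{occ} below, the choice of $\beta$ affects this functional only by a positive scalar. Next, set
\[\hb(X,Y)=\begin{cases}
q^n\big(\max\{1,q^{-2}\}-q^{-1}\big),&Y\cong X[n],\\
\sum_nq^{-n}\dim\Hom(X,Y[n]),&\text{otherwise.}
\end{cases}\]
In \cite{BBL} the definition is written for $q\leq1$, and the case $q>1$ is left to symmetry; the maximum covers both. We abbreviate the two functionals to $\occ_q(X)$ and $\hb(X)$.

The arrows of both $\occ_q(P_1)$ and $\hb(P_1)$ will have the following property:
\begin{equation}\label{towards}
\text{every edge not containing $\infty$ carries an arrow pointing towards $\infty$.}
\end{equation}
By Lemma~\ref{arrows}, it suffices to check this on the edges $(n,n+1)$ for $n\in\ZZ$.

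\begin{prop}\label{occ}
The functional $\occ_q(P_1)$ is a frieze satisfying \eqref{towards}, and every frieze vanishing at $P_1$ is a multiple of it. The labels of distinct vertices are not shifts of each other.
\end{prop}
\begin{proof}
For $\eta>0$, the stability condition with $\cP(0)=\heartsuit$, $Z(P_1)=\eta$, and $Z(P_2)=1$ has mass $\occ_q(P_1)+\eta\occ_q(P_2)$. Letting $\eta\to0$ shows that $\occ_q(P_1)$ is a frieze.

Let $f$ be any non-zero frieze with $f(P_1)=0$. Then $y=f(P_2)>0$, since otherwise \eqref{bounds} would give $f=0$ inductively. At a pair with $x=0$, \eqref{bounds} forces $f(X*Y)=f(Y*X)=f(Y)$. Hence $f(\sigma_1^nP_2)=y$ for all $n\in\ZZ$. In each triangle at $\infty$, the side opposite $\infty$ then has defect $\delta_3=(1+q^{-1})y>0$. This proves \eqref{towards}. By Lemma~\ref{arrows}, $f$ is determined by $y$, and $f(X_r)>0$ for all $r\neq\infty$. In particular $X_r$ is not a shift of $P_1$ for $r\neq\infty$, and the last claim follows by the $B_3$-action.
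\end{proof}

\begin{prop}\label{hom}
Every convex combination of $\occ_q(P_1)$ and $\hb(P_1)$ is a frieze that satisfies \eqref{towards} and has no sink.
\end{prop}
\begin{proof}
Put $g=\hb(P_1)$. Then $g(Y[1])=qg(Y)$ and $g(\sigma_1Y)=q^{-1}g(Y)$. By \eqref{twists}, the space $\Hom^\bullet(P_1,Y)$ is one-dimensional for $Y=P_{21},P_2,P_{12}$, in degree $0,1,2$ respectively. This gives \eqref{exchange} at $(P_1,P_2)$.

At the pair $(P_{21},P_2[-1])$, the two spaces lie in degrees $0$ and $2$. The connecting map between them vanishes, so $g(P_{21}*P_2[-1])=1+q^{-2}$. The other extension is $P_1$, and $g(P_1)<1+q^{-2}$. Thus \eqref{exchange} holds here too, with an arrow towards $\infty$. Powers of $\sigma_1$ now account for all sides of the triangles at $\infty$.

For any other pair $(X,Y)$, none of $X$, $Y$, $X*Y$, $Y*X$ is a shift of $P_1$. By the long exact sequences, \eqref{exchange} holds provided that $\Hom^\bullet(P_1,-)$ kills $u$ or $v$. Suppose it kills neither. Suppressing shifts, there are homogeneous maps $a\colon P_1\to X$ and $c\colon P_1\to Y$ with $ua\neq0$ and $vc\neq0$. Lemma~\ref{factor} gives $v=aw$, and duality gives $c'\colon X\to P_1$ with
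\[0\neq c'vc=(c'a)(wc).\]
The endomorphisms $c'a$ and $wc$ of $P_1$ are not invertible, because $X$ and $Y$ are indecomposable and are not shifts of $P_1$. Both therefore have degree $2$, and their product is zero. This contradiction shows that $g$ is a frieze, and it satisfies \eqref{towards}.

The frieze $\occ_q(P_1)$ has no arrows on the edges at $\infty$, so each of its arrows is an arrow of $g$. Since defects are linear, every convex combination is a frieze satisfying \eqref{towards}. Its arrows and its zeros are invariant under $\bar\sigma_1\colon r\mapsto r-1$, which preserves no edge or triangle. By uniqueness of sinks, it has no sink.
\end{proof}

\section{The compactification as a space of friezes}
We now identify $\Mb$ with the space
\[K=\{\text{friezes } f \mid f(P_1)+f(P_2)=1\}.\]
By \eqref{bounds} and induction, there are constants $c_r$ such that $f(X_r)\leq c_r(f(P_1)+f(P_2))$ for all friezes $f$. Hence $K$ is compact, and every non-zero frieze has a unique multiple in $K$. As $\PP(\RR^\bS)$ is Hausdorff, we may regard $K$ as a closed, $B_3$-invariant subspace of it. Let $J\subset K$ be the set of friezes with no sink.

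\subsection{Embedding the friezes in the plane}
Choose weights $w_r>0$ with $\sum_r w_rc_r<\infty$, and define the continuous map
\[h\colon K\to\RR^2,\qquad h(f)=\Big(f(P_1),\ \sum_{r\in\QQ\setminus\{0\}}\sgn(r)\,w_r\,f(X_r)\Big).\]

\begin{prop}[Planarity]\label{plane}
The map $h$ is injective, and hence an embedding.
\end{prop}
\begin{proof}
Let $f\neq g$ be friezes that agree on the base edge. Choose a triangle $T$ on which they differ, as near as possible to the base edge, and let $e$ be its side facing that edge. Then $f=g$ on $e$, and we may assume that $f>g$ at the third vertex of $T$. Let $H\supset T$ and $H'$ be the half-planes of $e$.

The other two sides of $T$ have larger defects for $f$ than for $g$, so arrows of $f$ enter $T$ across them. Thus $f$ is additive beyond these sides, and \eqref{compare} gives $f\geq g$ on $H$. Similarly an arrow of $g$ enters $T$ across $e$. Thus $g$ is additive on $H'$, and $f\leq g$ on $H'$. If $e$ is not the base edge, then $f=g$ on the triangle of $H'$ on $e$, by the choice of $T$. In that case Lemma~\ref{arrows} makes $f$ additive on $H'$ as well, so $f=g$ on $H'$.

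In either case, $f-g$ is non-negative on one side of the base edge and non-positive on the other. As $f-g\ne0$, the second coordinates of $h(f)$ and $h(g)$ differ.
\end{proof}

\subsection{Friezes with a sink}
\begin{prop}\label{interior}
The map $m_q$ is a bijection from $\Stab(\cC_2)/\CC$ to $K\setminus J$.
\end{prop}
\begin{proof}
Call $\tau$ \emph{adapted} to a pair if both of its objects lie in one heart $\cP((\theta,\theta+1])$. Nested hearts are equal, so they are then the simple objects of that heart, and are stable. By Theorem~\ref{input}, every $\tau$ is adapted to some pair.

Suppose that $\tau$ is adapted to $(P_1,P_2)$. Use $\CC$ to give $P_1$ charge $1$ and phase $0$. Such $\tau$ correspond bijectively to the numbers $z=Z(P_2)\in\CC\setminus(-\infty,0]$, the phase of $P_2$ being $\arg(z)/\pi\in(-1,1)$. If $z$ is real, then $P_1,P_2,P_{21},P_{12}$ have masses $1,z,1+z,1+z$, and the base edge is the sink.

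Now let $\operatorname{Im}z>0$. The only non-zero proper subobject of $P_{21}$ is $P_1$, so $P_{21}$ is stable. Put $\mu(z)=q^{\arg(z)/\pi}|z|$. The masses of $P_2$ and $P_{21}$ are the coordinates of
\[\Psi(z)=(\mu(z),\mu(1+z)).\]
We claim that $\Psi$ maps the upper half-plane homeomorphically onto the open convex set
\[D=\{(y,s)\mid d(1,y)<s<1+y\}.\]
We have $\log\mu(z)=\operatorname{Re}(\alpha\log z)$ with $\alpha=1-i\log(q)/\pi$. Since $\alpha/z$ and $\alpha/(1+z)$ are linearly independent over $\RR$, the map $\Psi$ is a local diffeomorphism. Its image is open and satisfies \eqref{bounds}, so it lies in $D$. Moreover $\Psi$ extends to a proper continuous map from the closed upper half-plane to $\RR^2$. On the real intervals $[0,\infty)$, $[-1,0]$, and $(-\infty,-1]$, the extension satisfies $s=1+y$, $s=1-q^{-1}y$, and $s=y-q$ respectively, so the real axis is mapped outside $D$. Hence $\Psi$ is a proper local homeomorphism to $D$, and so a covering. As $D$ is simply connected, the claim follows.

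For $\operatorname{Im}z>0$, the sink is therefore the triangle $(P_1,P_{21},P_2)$. The phases satisfy $0=\phi(P_1)<\phi(P_{21})<\phi(P_2)<1$, so $\tau$ is adapted to all three sides \eqref{sides}. The case $\operatorname{Im}z<0$ is symmetric, with sink $(P_2,P_{12},P_1)$. By the $B_3$-action, every mass $m_{q,\tau}$ has a sink, and $\tau$ is adapted to each edge of that sink.

Conversely, let $f\in K\setminus J$. After applying a braid, its sink is the base edge or the triangle $(P_1,P_{21},P_2)$. Any $\tau$ with this sink is adapted to $(P_1,P_2)$, with $z>0$ or $\operatorname{Im}z>0$ respectively. By the above, exactly one such $z$ gives masses proportional to $f$ on the sink. By Corollary~\ref{sink}, they are then proportional to $f$ everywhere.
\end{proof}

\subsection{Friezes without a sink}
By \eqref{exchange} and \eqref{bounds}, a frieze has no sink if and only if, at every pair,
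\begin{equation}\label{flat}
\big(f(X*Y),f(Y*X)\big)=\big(d(x,y),\,x+y\big)\quad\text{or}\quad\big(x+y,\,d(y,x)\big).
\end{equation}
We call these alternatives \emph{type $+$} and \emph{type $-$}. They coincide if $xy=0$, and otherwise differ in both entries. For $f\in J$, use the values and the type at $(P_1,P_2)$ to define
\[t(f)=\begin{cases}y/(qx)&\text{in type }+,\\ -y/x&\text{in type }-.\end{cases}\]

\begin{prop}\label{circle}
The map $t\colon J\to\RR\cup\{\infty\}$ is a homeomorphism, and $t(\beta f)=\beta_q(t(f))$ for all $\beta\in B_3$. If $X$ is a shift of $X_r$, then $I_{q,X}\subset J$ and $t(I_{q,X})=G_r$.
\end{prop}
\begin{proof}
Call the values on a triangle \emph{degenerate} if the smallest defect is zero. Seen from any side $(X,Y)$, this means that $x,y\geq0$ and that $f(X*Y)$ is $d(x,y)$ or $x+y$. Then \eqref{flat} prescribes exactly one value $f(Y*X)$, and this makes the neighbouring triangle degenerate. The dual graph is a tree and the labels are distinct. So any choice of $x,y\geq0$ and of a type at the base edge extends uniquely to a solution of \eqref{flat}, which is a frieze. Hence $t$ is bijective. Since \eqref{flat} is a closed condition, $J$ is compact. The map $t$ is continuous on the closed subsets given by the two types, so it is a homeomorphism.

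We check equivariance on the generators $\Delta$ and $\sigma_1$. Up to a scalar, $\Delta$ exchanges $x$ with $y$ and exchanges the two types. It therefore sends $t$ to $-1/(qt)$. For $\sigma_1$, we may assume by continuity that $t=t(f)\neq1,\infty$. Scale $f$ so that $x=1$, and put $g=\sigma_1f$. By \eqref{twists} and \eqref{flat},
\begin{gather*}
g(P_1)=q,\qquad g(P_2)=f(P_{21})=\max\{q(t-1),1-t\},\\
g(P_{12})=f(P_2)=\max\{qt,-t\}.
\end{gather*}
If $t>1$, then $g(P_{12})=g(P_1)+g(P_2)$, and $g$ has type $+$. If $t<1$, then $g(P_{12})<g(P_1)+g(P_2)$, and $g$ has type $-$. In both cases $t(g)=(t-1)/q$.

By equivariance, it suffices to prove the last claim for $X=P_1$. Proposition~\ref{hom} gives $I_{q,P_1}\subset J$. A convex combination $a\occ_q(P_1)+b\,\hb(P_1)$ takes the values $a+b$, $a+q^{-1}b$, $a+q^{-2}b$ on $P_{21}$, $P_2$, $P_{12}$. It thus has type $+$ if $q\leq1$ and type $-$ if $q\geq1$. In both cases
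\begin{equation}\label{segment}
t\big(a\occ_q(P_1)+b\,\hb(P_1)\big)=\frac{qa+b}{(1-q)b},
\end{equation}
and these values fill out $G_\infty$.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{plane} and~\ref{circle}, the set $\Gamma=h(J)$ is a Jordan curve. By Propositions~\ref{plane} and~\ref{interior}, $h\circ m_q$ is a continuous injection of the surface $\Stab(\cC_2)/\CC$ into $\RR^2$, with image $U=h(K)\setminus\Gamma$. Invariance of domain shows that $U$ is open and that $m_q$ is a homeomorphism onto $M_q=K\setminus J$.

Since $h(K)$ is compact, the non-empty open set $U$ is bounded, and is closed in $\RR^2\setminus\Gamma$. It is therefore the bounded component of $\RR^2\setminus\Gamma$. By the Jordan--Schoenflies theorem, its closure is $U\cup\Gamma=h(K)$, and this is a closed disk with boundary $\Gamma$. Thus $\Mb=K$ is a closed disk with interior $M_q$ and boundary $\partial\Mb=J$. This proves (1) and (2). Part (3) follows from Proposition~\ref{circle} and Lemma~\ref{dense}.
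\end{proof}

\begin{proof}[Proof of Theorem~\ref{rz}]
Equation \eqref{segment} and equivariance give $t(\hb(X))=[r]^\flat_q$. If $r\neq0,\infty$, then by \eqref{towards} and equivariance the arrow of $\hb(X)$ across the base edge points towards $r$. So its type is the sign of $r$. The type for $r=\infty$ was found above, and $\Delta$ gives the opposite type for $r=0$. The second formula is now the definition of $t$.

For the first formula, let $\nu(Y)$ be the column vector $(\occ_q(P_2,Y),\occ_q(P_1,Y))$. The sum of its entries is a mass whose sink is the base edge. Since defects are linear and non-negative, both entries are additive on the half-plane of positive rationals. Hence $\nu(\beta P_{21})=\nu(\beta P_1)+\nu(\beta P_2)$ whenever $\beta$ is a product of copies of $\sigma_1^{-1}$ and $\sigma_2$. For such $\beta$, let $N_\beta$ be the matrix with columns $\nu(\beta P_1),\nu(\beta P_2)$. The empty product gives the identity matrix, and \eqref{twists} gives
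\[N_{\beta\sigma_1^{-1}}=N_\beta\begin{bmatrix}q&1\\0&1\end{bmatrix},\qquad
N_{\beta\sigma_2}=N_\beta\begin{bmatrix}1&0\\1&q^{-1}\end{bmatrix}.\]
These two factors represent $\sigma_{1,q}^{-1}$ and $\sigma_{2,q}$, so $N_\beta$ represents $\beta_q$. By the Euclidean algorithm, every rational $r\in(0,\infty]$ is $\bar\beta(\infty)$ for such a $\beta$, and the first column of $N_\beta$ gives the formula for $r$. Finally, $\Delta$ exchanges the entries of $\nu$ up to a common scalar, sends $r$ to $-1/r$, and sends $[r]_q^\sharp$ to $-1/(q[r]_q^\sharp)$. This gives the formula for $r\leq0$.
\end{proof}

\appendix
\section{Background on stability conditions}\label{app}
We follow Bridgeland \cite{Bri}, and take stability conditions $\tau=(\cP,Z)$ to be locally finite. If $V$ has Harder--Narasimhan factors $A_i$ of phases $\phi_i$, its \emph{$q$-mass} is
\[m_{q,\tau}(V)=\sum_iq^{\phi_i}|Z(A_i)|.\]
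The action of $\CC$ multiplies this function by positive constants. For each $\theta\in\RR$, the category $\cP((\theta,\theta+1])$ is the heart of a bounded $t$-structure. Its cohomological functor retains the factors with phase in $(\theta,\theta+1]$. We write $V_{>\theta}\to V\to V_{\leq\theta}$ for the truncation triangle at phase $\theta$.

A stability condition is determined by its heart and its central charge. On a finite-length heart with finitely many simple objects, these objects may be given any charges with arguments in $(0,\pi]$ \cite[Propositions 2.4 and 5.3]{Bri}. By Bridgeland's deformation theorem \cite[Theorem 1.2]{Bri}, the central charge gives a local homeomorphism $\Stab(\cC_2)/\CC\to\PP^1(\CC)$, so this space is a surface.

Finally, $m_{q,\tau}(V)$ is continuous in $\tau$. We recall the argument from \cite[Section 3]{HR}, where it is credited to the authors of \cite{BDL20}. Fix a small $\eta>0$. For $\tau'=(\cP',Z')$ near $\tau$, the $\tau'$-phases of each $A_i$ lie within $\eta$ of $\phi_i$. These ranges are disjoint, so $m_{q,\tau'}(V)=\sum_im_{q,\tau'}(A_i)$. The absolute values of the charges of the $\tau'$-factors of $A_i$ sum to a number between $|Z'(A_i)|$ and $|Z'(A_i)|/\cos(\pi\eta)$. Hence $m_{q,\tau'}(A_i)\to q^{\phi_i}|Z(A_i)|$ as $\tau'\to\tau$.

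\end{document}
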